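\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{A short proof of the inviscid limit for the ``viscous incompressible fluid + rigid body'' system with Navier conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a rigid body moving in a viscous incompressible fluid which fills the rest of $\R^3$ and slips with friction along the body.
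Planas and Sueur proved that, as the viscosity $\nu$ vanishes, weak solutions converge in the energy space to the classical solution of the inviscid system, that the solid velocities converge in $H^1(0,T)$, and that the error is $O(\nu^{3/4})$ when the friction coefficient is fixed.
We give a shorter proof of this theorem.
The rate is obtained by cutting off a single tensor field near the body, and the convergence of the solid velocities by the Riesz representation theorem.
The original proof of the rate uses that the Laplacian of the inviscid velocity is square integrable.
We show that this property is not needed for inviscid solutions of class $C^{1,\lambda}$ with $\lambda\geq 1/2$, and that without it the rate can fail for every $\lambda<1/2$.
\end{abstract}

\section{Introduction}

The inviscid limit in the presence of a wall depends strongly on the boundary condition.
With the no-slip condition, convergence in the energy space is equivalent to the vanishing of the dissipation in a thin strip.
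This is due to Kato \cite{Kato} for a fixed wall and to Sueur \cite{Sueur} for a moving body.
With the Navier conditions on a fixed wall, an energy estimate gives the convergence as soon as the friction is not too large, cf.\ \cite{IP,Paddick}.
For fixed friction the error is of order $\nu^{3/4}$, as was shown with boundary layer correctors in \cite{IS,GK}.

\medskip

The case of a moving body with Navier conditions was settled by Planas and Sueur \cite[Theorem 5]{PS}.\footnote{Statements of \cite{PS} are numbered as in the arXiv version.}
Their theorem has three parts: convergence in the energy space, convergence of the solid velocities in $H^1(0,T)$, and the rate $(1+\alpha)\nu^{3/4}$, where $\alpha$ is the friction coefficient.
Convergence in relative energy has recently been obtained for compressible fluids as well, see \cite{BNR}.
For the second and third parts we know of no other proof than the one in \cite{PS}.

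\medskip

The purpose of this paper is to simplify that proof.
We keep the classical relative energy inequality, from which the first part follows at once, as in \cite{IP,Paddick,PS}.
The changes concern the other two parts.

For the rate, the argument of \cite{PS} goes through a Green formula which isolates the force and the torque on the body, divergence free truncations of the rigid velocities, and a trace interpolation inequality.
It then estimates six terms and closes an inequality with fractional powers of the error.
None of these steps is needed here.
We write the viscous and frictional contributions together as one volume integral $\int B:\nabla w$, where $w$ is the error and $B$ is a bounded tensor field, and we cut $B$ off at distance $\sqrt\nu$ from the body.
The discarded piece is $O(\nu^{1/4})$ in $L^2$, and the other piece is integrated by parts without boundary term.

This step owes something to two earlier ideas.
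The cut-off recalls Kato's corrector \cite{Kato}, but it acts on a tensor rather than on a velocity, so that there is no divergence constraint to preserve and no new term in the equations.
The mechanism behind the exponent is the one found by Abidi and Danchin \cite{AD} and by Masmoudi \cite{Masmoudi} for vortex patches: a velocity gradient which jumps across a surface has half a derivative in $L^2$.
In our case the surface is the boundary of the body.

For the solid velocities, \cite{PS} constructs the Kirchhoff potentials, computes the added mass matrix, and derives a differential equation for each of the two systems.
We only use that the six solid velocities are continuous linear forms on the energy space, and we take their Riesz representatives as test functions.
These representatives are combinations of the Kirchhoff fields, so this is the added mass argument of \cite{PS} in a form which requires no computation.

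\medskip

One point in the statement needs care.
In \cite{PS} the inviscid velocity $u^E$ is taken in the class $C^{1,\lambda}$, with $0<\lambda<1$.
The proof of the rate given there also bounds $\|\Delta u^E\|_{L^2}$ by a constant (see the term $I_2$ in \cite[Section 6.3]{PS}), which that class does not allow.
We prove the rate under this implicit assumption, for every $\lambda$, and also without it when $\lambda\geq1/2$.
For $\lambda<1/2$ and no further assumption the rate $\nu^{3/4}$ is false.
We prove the rate $\nu^{(1+\lambda)/2}$ instead, and we show with the steady flows of Gavrilov \cite{Gavrilov} that this exponent cannot be improved.

\medskip

Here is the plan of the paper.
\begin{itemize}
\item Sections \ref{SecSystem}, \ref{SecWeak} and \ref{SecEuler} recall the system and the two classes of solutions which are to be compared.
\item Section \ref{SecIL} contains the statements.
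\item Section \ref{SecProof} contains the whole proof of the inviscid limit theorem.
\item Section \ref{SecSharp}, which is not needed for that proof, gives the counterexample.
\end{itemize}

\section{The system in the frame of the body}
\label{SecSystem}

The body is a compact, connected and simply connected set $\cS_0\subset\R^3$ with smooth boundary.
It has mass $m>0$, a symmetric positive definite inertia matrix $\mathcal{J}_0$, and its center of mass is the origin.
The fluid has density $1$ and occupies $\cF_0:=\R^3\setminus\cS_0$.
We write $n$ for the unit normal on $\partial\cS_0$ which points out of the fluid.

As in \cite{Serre,PS} we work in the frame attached to the body.
The unknowns are the fluid velocity $u$, the pressure $p$, and the solid velocity $u_\cS:=\ell(t)+r(t)\wedge x$.
They satisfy
\begin{gather}
\label{NS1}
\partial_t u+(u-u_\cS)\cdot\nabla u+r\wedge u+\nabla p=\nu\Delta u,\qquad \div u=0\quad\text{in }\cF_0,\\
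\label{NS2}
u\cdot n=u_\cS\cdot n\quad\text{on }\partial\cS_0,\\
\label{NS3}
(D(u)n)\wedge n=-\alpha(u-u_\cS)\wedge n\quad\text{on }\partial\cS_0,\\
\label{NS4}
m\ell'=m\ell\wedge r-\int_{\partial\cS_0}\sigma n,\qquad
\mathcal{J}_0r'=(\mathcal{J}_0r)\wedge r-\int_{\partial\cS_0}x\wedge\sigma n.
\end{gather}
Here $\nu>0$, $\alpha\geq0$, $D(u)$ is the symmetric part of $\nabla u=(\partial_ju_i)_{i,j}$, and $\sigma:=-p\Id_3+2\nu D(u)$.
The divergence of a matrix field is taken row by row, and $\|\cdot\|_s$ stands for the norm of $L^s(\cF_0)$.

\section{Weak solutions ``\`a la Leray''}
\label{SecWeak}

\subsection{Spaces and forms}

Let $\cH$ be the space of the divergence free fields $\phi\in L^2(\R^3)$ which coincide in $\cS_0$ with a rigid field $\phi_\cS(x)=\ell_\phi+r_\phi\wedge x$.
Such fields satisfy $\phi\cdot n=\phi_\cS\cdot n$ on $\partial\cS_0$.
Here and below, traces and derivatives of $\phi$ are those of $\phi|_{\cF_0}$.
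The space $\cH$ is a Hilbert space for
\[
(\phi,\psi)_\cH:=\int_{\cF_0}\phi\cdot\psi+m\,\ell_\phi\cdot\ell_\psi+\mathcal{J}_0r_\phi\cdot r_\psi .
\]
We use the three subspaces $\widehat\cV\subset\cV\subset\underline\cV$ of $\cH$ defined by the finiteness of the norms
\begin{gather*}
\|\phi\|_{\underline\cV}:=\|\phi\|_\cH+\|\nabla\phi\|_2,\qquad
\|\phi\|_{\cV}:=\|\phi\|_\cH+\|(1+|x|)\nabla\phi\|_2,\\
\|\phi\|_{\widehat\cV}:=\|\phi\|_\cV+\|\phi\|_\infty+\|\nabla\phi\|_\infty .
\end{gather*}
Dissipation and transport are described by the forms\footnote{The form $q$ is $-a$ in the notation of \cite{PS}. The first term of $b$ is printed there with the opposite sign. We use the sign dictated by \eqref{NS4}; it has no influence on the proofs.}
\begin{align*}
q(\phi,\psi)&:=\int_{\cF_0}D(\phi):D(\psi)+\alpha\int_{\partial\cS_0}(\phi-\phi_\cS)\cdot(\psi-\psi_\cS),\\
b(\phi,\psi,\chi)&:=m\det(\ell_\psi,r_\phi,\ell_\chi)+\det(\mathcal{J}_0r_\phi,r_\psi,r_\chi)\\
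&\qquad+\int_{\cF_0}\Big([(\phi-\phi_\cS)\cdot\nabla\chi]\cdot\psi-\det(r_\phi,\psi,\chi)\Big).
\end{align*}
The form $q$ is symmetric and nonnegative on $\underline\cV$.
For $\phi,\psi\in\cH$ and $\chi\in\widehat\cV$ we have
\begin{gather}
\label{bounds}
q(\chi,\chi)\leq C(1+\alpha)\|\chi\|_{\widehat\cV}^2,\qquad
|b(\phi,\psi,\chi)|\leq C\|\phi\|_\cH\|\psi\|_\cH\|\chi\|_{\widehat\cV},\\
\label{skew}
b(\phi,\chi,\chi)=0 .
\end{gather}
The bounds \eqref{bounds} are H\"older's inequality.
In \eqref{skew} the determinants vanish, and so does $\int_{\cF_0}(\phi-\phi_\cS)\cdot\nabla|\chi|^2$, because $\phi-\phi_\cS$ is divergence free and tangent to $\partial\cS_0$.
(A cut-off at radius $R$ produces an error bounded by a multiple of $\int_{|x|>R}(|\phi|+|\chi|)|\chi|$, which tends to $0$.)
Thus $b$ is antisymmetric in its last two arguments when both are in $\widehat\cV$.

We also recall Korn's inequality, cf.\ \cite[Theorem 10.2]{McLean}:
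\begin{equation}
\label{korn}
\|\phi\|_{H^1(\cF_0)}\leq C\big(\|\phi\|_2+\|D(\phi)\|_2\big)\quad\text{for }\phi\in H^1(\cF_0).
\end{equation}

\subsection{The weak formulation}

\begin{Definition}
\label{DefWeak}
A Leray solution of \eqref{NS1}-\eqref{NS4} with initial data $u_0\in\cH$ is a field $u\in C_w([0,T];\cH)\cap L^2(0,T;\underline\cV)$ such that, for all $t\in[0,T]$ and all $\phi\in H^1(0,T;\cH)\cap L^4(0,T;\cV)$,
\begin{gather}
\label{weak}
(u,\phi)_\cH(t)-(u_0,\phi(0))_\cH=\int_0^t\Big[(u,\partial_t\phi)_\cH-2\nu q(u,\phi)+b(u,u,\phi)\Big],\\
\label{energy}
\|u(t)\|_\cH^2+4\nu\int_0^tq(u,u)\leq\|u_0\|_\cH^2 .
\end{gather}
\end{Definition}

These are the solutions constructed, for every $u_0\in\cH$ and $T>0$, in \cite[Theorem 1]{PS}.
There \eqref{energy} is stated for almost every $t$, which is equivalent by weak continuity.
Also, \eqref{weak} is first written there for test fields which are smooth and compactly supported in $\overline{\cF_0}$, and is then extended to the above class by density.\footnote{We recall this standard point. Since $u\in L^{8/3}(0,T;L^4(\cF_0))$, both sides of \eqref{weak} are continuous in $\phi$. After regularization in time it suffices to approximate a fixed $\phi\in\cV$. One extends $\phi|_{\cF_0}$ to a divergence free field in $H^1(\R^3)$, mollifies it, and restores the normal trace $\phi_\cS\cdot n$ by adding the gradient of the solution of a Neumann problem. One then truncates at infinity, correcting the divergence with Bogovskii's operator on the annuli $R<|x|<2R$. See \cite[Chapter III]{Galdi} for these tools.}
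The construction of the solutions plays no role below.

\section{Classical solutions of the inviscid system}
\label{SecEuler}

The inviscid system consists of \eqref{NS1}, \eqref{NS2} and \eqref{NS4} with $\nu=0$.
Its unknowns carry the superscript $E$.
The following result of \cite{Sueur}, quoted as Theorem 3 in \cite{PS}, provides the limit solution.

\begin{Theorem}
\label{ThEuler}
Let $\lambda\in(0,1)$ and let $u_0^E\in\cH$ be of class $H^1\cap C^{1,\lambda}$ in $\cF_0$, with compactly supported vorticity.
For some $T>0$ the inviscid system has a unique solution $u^E\in C^1([0,T];\cH)\cap C([0,T];\cV)$ starting from $u_0^E$ and such that $\nabla u^E(t)$ is bounded in $C^{0,\lambda}(\cF_0)$ for $t\in[0,T]$.
\end{Theorem}

In particular $u^E(t)$ is bounded in $\widehat\cV$.
Take the scalar product of the equations with $\phi\in\cH$.
Since $\nabla p^E\in L^2(\cF_0)$ and $\phi\cdot n=\phi_\cS\cdot n$, the pressure terms of the fluid and of the solid cancel, and we are left with
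\begin{equation}
\label{euler}
(\partial_tu^E,\phi)_\cH=-b(u^E,\phi,u^E).
\end{equation}
By \eqref{skew}, the norm $\|u^E(t)\|_\cH$ is therefore constant.

Finally, the vorticity is carried by the flow of $u^E-u^E_\cS$, along which $\frac{d}{dt}|x|\leq\|u^E\|_\infty+|\ell^E|$.
Its support thus remains in a fixed ball $\{|x|<R\}$ containing $\cS_0$, and $u^E$ is harmonic outside this ball.
The interior estimate for harmonic functions gives, uniformly on $[0,T]$,
\begin{equation}
\label{far}
\|\nabla^2u^E\|_{L^2(|x|>R+1)}\leq C\|\nabla u^E\|_2\leq C .
\end{equation}

\section{Inviscid limit}
\label{SecIL}

We can now formulate the theorem of Planas and Sueur, with the regularity required by its last part made explicit.

\begin{Theorem}
\label{main}
Let $u^E$ be a solution on $[0,T]$ as in Theorem \ref{ThEuler}.
For each $\nu>0$ let $u$ be a Leray solution whose initial data $u_0$ and friction coefficient $\alpha\geq0$ may depend on $\nu$.
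\begin{enumerate}
\item If $u_0\to u_0^E$ in $\cH$ and $\alpha\nu\to0$ as $\nu\to0$, then $u\to u^E$ in $L^\infty(0,T;\cH)$ and
\[
\sqrt\nu\,\|u\|_{L^2(0,T;H^1(\cF_0))}+\sqrt{\alpha\nu}\,\|u-u_\cS\|_{L^2((0,T)\times\partial\cS_0)}\to0 .
\]
\item Under the same assumptions, $(\ell,r)\to(\ell^E,r^E)$ in $H^1(0,T;\R^6)$.
\item Let $u_0=u_0^E$. If $\Delta u^E\in L^2((0,T)\times\cF_0)$, or if $\lambda\geq1/2$, then
\begin{equation}
\label{rate}
\|u-u^E\|_{L^\infty(0,T;\cH)}+\sqrt\nu\,\|u-u^E\|_{L^2(0,T;H^1(\cF_0))}\leq C(1+\alpha)\nu^{3/4},
\end{equation}
with $C$ independent of $\nu$ and $\alpha$.
In all cases \eqref{rate} holds with $C\nu^{(1+\lambda)/2}$ added to its right hand side.
\end{enumerate}
\end{Theorem}

The first two parts are exactly those of \cite[Theorem 5]{PS}.
The first alternative of the third part contains the situation treated by the proof in \cite{PS}.
The next result, applied with $\gamma=3/4$, shows that \eqref{rate} does not hold for all the solutions of Theorem \ref{ThEuler} when $\lambda<1/2$.

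\begin{Proposition}
\label{sharp}
Fix $\lambda\in(0,1)$, $\gamma>(1+\lambda)/2$, $\alpha\geq0$ and $T>0$.
There is a steady solution $u^E$ as in Theorem \ref{ThEuler} such that every family of Leray solutions with $u_0=u_0^E$ satisfies
\[
\limsup_{\nu\to0}\ \nu^{-\gamma}\|u-u^E\|_{L^\infty(0,T;\cH)}=+\infty .
\]
\end{Proposition}

\section{Proof of Theorem \ref{main}}
\label{SecProof}

Constants denoted by $C$, or implied by $O(\cdot)$, depend only on the body, on $T$ and on $u^E$.
We set $w:=u-u^E$, $w_0:=u_0-u_0^E$ and
\[
\cE:=\sup_{[0,T]}\|w\|_\cH+\Big(\nu\int_0^Tq(w,w)\Big)^{1/2}<+\infty .
\]

\subsection{The relative energy}

Take $\phi=u^E$ in \eqref{weak} and $\phi=u$ in \eqref{euler}.
Since $b(w,u^E,u^E)=0$, this gives
\[
(u,u^E)_\cH(t)=(u_0,u_0^E)_\cH+\int_0^t\Big[b(w,w,u^E)-2\nu q(u,u^E)\Big].
\]
We expand $\|w(t)\|_\cH^2$ and use \eqref{energy} and the conservation of $\|u^E\|_\cH$ to get
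\[
\|w(t)\|_\cH^2+4\nu\int_0^tq(w,w)\leq\|w_0\|_\cH^2-4\nu\int_0^tq(u^E,w)-2\int_0^tb(w,w,u^E).
\]
The last integrand is $O(\|w\|_\cH^2)$ by \eqref{bounds}.
Gronwall's lemma therefore yields $\cE^2\leq C\|w_0\|_\cH^2+C\nu\int_0^T|q(u^E,w)|$.
Consequently, for any $\delta\geq0$,
\begin{equation}
\label{key}
\nu\int_0^T|q(u^E,w)|\leq\delta\,\cE\quad\Longrightarrow\quad\cE\leq C\big(\|w_0\|_\cH+\delta\big).
\end{equation}

\subsection{Proof of the first part}

By \eqref{bounds} and the Cauchy-Schwarz inequality for $q$, we may take $\delta=C\sqrt{(1+\alpha)\nu}$ in \eqref{key}.
Writing $u=w+u^E$ and using \eqref{bounds} again, we obtain
\begin{equation}
\label{first}
\cE+\Big(\nu\int_0^Tq(u,u)\Big)^{1/2}\leq C\Big(\|w_0\|_\cH+\sqrt{(1+\alpha)\nu}\Big).
\end{equation}
The right hand side tends to $0$.
The first part follows from the definition of $q$ and from \eqref{korn}.

\subsection{Proof of the second part}

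For a time-independent $\phi\in\widehat\cV$, the right hand side of \eqref{euler} is equal to $b(u^E,u^E,\phi)$.
Subtracting \eqref{euler} from \eqref{weak}, we find that $(w,\phi)_\cH$ is absolutely continuous, with
\begin{equation}
\label{diff}
\frac{d}{dt}(w,\phi)_\cH=-2\nu q(u,\phi)+b(w,u,\phi)+b(u^E,w,\phi).
\end{equation}
As $u$ is bounded in $L^\infty(0,T;\cH)$, it follows from \eqref{bounds} that the right hand side is bounded in $L^2(0,T)$ by a fixed multiple of
\[
\sqrt{(1+\alpha)\nu}\,\Big(\nu\int_0^Tq(u,u)\Big)^{1/2}+\cE .
\]
By \eqref{first}, we conclude that $(w,\phi)_\cH\to0$ in $H^1(0,T)$ for every $\phi\in\widehat\cV$.

Now each of the six components of $\psi\mapsto(\ell_\psi,r_\psi)$ is a continuous linear form on $\cH$, hence is equal to $(\cdot,\phi)_\cH$ for some $\phi\in\cH$.
We only have to check that $\phi\in\widehat\cV$.
This field is orthogonal to all divergence free fields in $C_c^\infty(\cF_0)$, so it is a gradient $\nabla\Phi$ in $\cF_0$.
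Because $\phi\in\cH$, the function $\Phi$ is harmonic and has the smooth Neumann data $\phi_\cS\cdot n$.
By elliptic regularity, $\phi$ is smooth in $\overline{\cF_0}$.
Near infinity $\phi$ is harmonic and square integrable, so its expansion in spherical harmonics gives $|\phi|\lesssim|x|^{-2}$ and $|\nabla\phi|\lesssim|x|^{-3}$.
Thus $\phi\in\widehat\cV$, and the second part is proved.

\subsection{Proof of the last part}

The improvement on \eqref{first} comes from the following lemma.

\begin{Lemma}
\label{cut}
Let $B\in L^2\cap L^\infty(\cF_0)$ be a matrix field with $\div B\in L^2(\cF_0)$.
For all $z\in H^1(\cF_0;\R^3)$ and $0<\eps\leq1$,
\[
\Big|\int_{\cF_0}B:\nabla z\Big|\leq C\big(\eps^{-1/2}\|B\|_\infty+\|\div B\|_2\big)\big(\|z\|_2+\eps\|\nabla z\|_2\big).
\]
\end{Lemma}

\begin{proof}
Let $\xi:=\min(1,\operatorname{dist}(\cdot,\partial\cS_0)/\eps)$.
Since $\xi z\in H^1_0(\cF_0)$,
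\[
\int_{\cF_0}B:\nabla z=\int_{\cF_0}(1-\xi)B:\nabla z-\int_{\cF_0}\big(B\nabla\xi+\xi\div B\big)\cdot z .
\]
The functions $1-\xi$ and $\eps|\nabla\xi|$ are bounded by $1$ and vanish outside a strip of volume $O(\eps)$.
Their $L^2$ norms are thus $O(\eps^{1/2})$, and the Cauchy-Schwarz inequality concludes.
\end{proof}

Let $w_0=0$.
For $\nu\geq1$, estimate \eqref{rate} already follows from \eqref{first}, \eqref{korn} and $\|w\|_\cH\leq2\|u_0^E\|_\cH$.
We therefore assume that $\eps:=\sqrt\nu\leq1$, and we set
\[
M:=\|w\|_\cH+\eps\|\nabla w\|_2 .
\]
By \eqref{korn}, both $\|M\|_{L^2(0,T)}$ and the left hand side of \eqref{rate} are at most $C\cE$.

Fix $N\in C_c^\infty(\R^3;\R^3)$ equal to $n$ on $\partial\cS_0$, and let $G:=(u^E-u^E_\cS)\otimes N$.
Uniformly in time, $G$ is bounded, Lipschitz and supported in a fixed ball.
On $\partial\cS_0$ we have $Gn=u^E-u^E_\cS$ and $|w_\cS|\leq C\|w\|_\cH$.
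The divergence theorem then turns the friction term into a volume integral:
\begin{equation}
\label{volume}
q(u^E,w)=\int_{\cF_0}\big(D(u^E)+\alpha G\big):\nabla w+O(\alpha\|w\|_\cH).
\end{equation}

\medskip
\noindent\textbf{The case where $\Delta u^E$ is square integrable.}
We apply Lemma \ref{cut} to $B=D(u^E)+\alpha G$, whose divergence is $\frac12\Delta u^E+\alpha\div G$.
This gives
\[
\nu|q(u^E,w)|\leq C\big((1+\alpha)\nu^{3/4}+\nu\|\Delta u^E\|_2\big)M .
\]
After integration in time, \eqref{key} applies with $\delta=C(1+\alpha)\nu^{3/4}$, and \eqref{rate} is proved.

\medskip
\noindent\textbf{The H\"older case.}
It suffices to mollify first.
Let $f$ be the extension of $D(u^E)$ by $0$ in $\cS_0$, and let $\kappa:=\eps^{1/2}+\eps^\lambda$.
Then, uniformly in time,
\[
\|f(\cdot+h)-f\|_{L^2(\R^3)}\leq C\kappa\quad\text{for }|h|\leq\eps .
\]
Indeed, the points within distance $\eps$ of $\partial\cS_0$ contribute $O(\eps^{1/2})$, because $f$ is bounded.
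The other points of $\{|x|\leq R+2\}$ contribute $O(\eps^\lambda)$, by H\"older continuity.
The region $\{|x|>R+2\}$ contributes $O(\eps)$, by \eqref{far}.

Let $f_\eps:=\eta_\eps*f$, with $\eta_\eps$ a standard mollifier supported in $\{|h|\leq\eps\}$.
The fields $f_\eps-f$ and $\nabla f_\eps$ are the integrals of $f(\cdot-h)-f$ against $\eta_\eps(h)$ and $\nabla\eta_\eps(h)$, so that
\[
\|f_\eps\|_\infty\leq C,\qquad\|f-f_\eps\|_2+\eps\|\nabla f_\eps\|_2\leq C\kappa .
\]
In \eqref{volume} we apply Lemma \ref{cut} to $B=f_\eps+\alpha G$, and the Cauchy-Schwarz inequality to the remainder $f-f_\eps$.
We get
\[
\nu|q(u^E,w)|\leq C\nu\big((1+\alpha)\eps^{-1/2}+\kappa\eps^{-1}\big)M\leq C\big((1+\alpha)\nu^{3/4}+\nu^{(1+\lambda)/2}\big)M .
\]
By \eqref{key} this proves the last assertion of Theorem \ref{main}, which contains \eqref{rate} when $\lambda\geq1/2$. \qed

\section{Proof of Proposition \ref{sharp}}
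\label{SecSharp}

Gavrilov \cite[Section 3]{Gavrilov} constructed a nonzero field $U\in C_c^\infty(\R^3;\R^3)$ and a function $P\in C^\infty(\R^3)$ such that
\[
\div U=0,\qquad U\cdot\nabla U+\nabla P=0,\qquad U\cdot\nabla P=0 .
\]
We use his observation that such a flow can be modulated by a function of its pressure; see also \cite{CLV}, where nonsmooth steady flows are built from flows of this kind.
After a translation, $U$ is supported in a closed ball disjoint from $\cS_0$, and $P$ is constant outside this ball.
For $\theta,\zeta\in C^{1,\lambda}(\R)$, the fields $U_\theta:=\theta(P)U$ and $U_\zeta$ are divergence free and satisfy
\begin{equation}
\label{modul}
U_\theta\cdot\nabla U_\zeta=-\theta(P)\zeta(P)\nabla P .
\end{equation}
Hence $U_\theta$ is a steady Euler flow whose pressure is constant near the body.
With $\ell^E=r^E=0$, it is a solution as in Theorem \ref{ThEuler} for every $T$.

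\medskip
\noindent\textbf{A lower bound for the error.}
Fix $\theta$ and take $u_0=u^E=U_\theta$ and $\nu=k^{-2}$, where $k\geq1$ is an integer.
In this step the constants may depend on $\theta$ and $\alpha$, but not on $k$.
By \eqref{first}, the error $e_k:=\sup_{[0,T]}\|w\|_\cH$ is $O(1/k)$.

We use \eqref{diff} with $\phi=U_\zeta$, where $\zeta$ is $\sin(k\,\cdot)$ or $\cos(k\,\cdot)$.
This field vanishes near $\cS_0$, and its derivatives of order $j$ are $O(k^j)$.
By an integration by parts, by \eqref{bounds}-\eqref{skew}, and by \eqref{modul}, respectively,
\begin{align*}
2\nu q(w,\phi)&=-\nu\int_{\cF_0}w\cdot\Delta\phi=O(e_k),\\
b(w,u,\phi)&=b(w,w,\phi)-b(w,\phi,u^E)=O(ke_k^2+e_k)=O(e_k),\\
b(u^E,w,\phi)&=\int_{\cF_0}(U_\theta\cdot\nabla U_\zeta)\cdot w=O(e_k).
\end{align*}
Moreover $(w(T),\phi)_\cH=O(e_k)$.
Integrating \eqref{diff} over $(0,T)$, we deduce that
\begin{equation}
\label{lower}
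k^{-2}|q(U_\theta,U_\zeta)|\leq Ce_k .
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
Suppose that the proposition is false.
Then for every $\theta\in C^{1,\lambda}(\R)$ some family of Leray solutions has $e_k=O(k^{-2\gamma})$.
By \eqref{lower}, the continuous linear forms $\theta\mapsto k^{2\gamma-2}q(U_\theta,U_\zeta)$, indexed by $k$ and by the two choices of $\zeta$, are pointwise bounded on $C^{1,\lambda}(\R)$.
By the Banach-Steinhaus theorem they are uniformly bounded.
Evaluating them at $\theta=\zeta$, whose norm is $O(k^{1+\lambda})$, we find
\[
\|D(U_\zeta)\|_2^2=O(k^{3+\lambda-2\gamma})=o(k^2).
\]
On the other hand, $D(U_\zeta)=\frac12\zeta'(P)(U\otimes\nabla P+\nabla P\otimes U)+\zeta(P)D(U)$.
Summing over the two choices of $\zeta$ gives
\[
\sum_\zeta\|D(U_\zeta)\|_2^2=\frac{k^2}{2}\int_{\cF_0}|U|^2|\nabla P|^2+O(k).
\]
So $\nabla P$ vanishes wherever $U$ does not, and therefore $U\cdot\nabla U=0$ everywhere.
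The integral curves of $U$ are then straight lines run at constant speed, which is impossible for a nonzero field with compact support. \qed

\begin{thebibliography}{99}

\bibitem{AD} H. Abidi and R. Danchin.
Optimal bounds for the inviscid limit of Navier-Stokes equations.
\emph{Asymptot. Anal.} 38 (2004), 35--46.

\bibitem{BNR} K. Bhandari, \v{S}. Ne\v{c}asov\'a and A. Roy.
Convergence to Euler flow for a compressible fluid coupled to a rigid body with Navier-slip condition.
Preprint, arXiv:2612.13246 (2026).

\bibitem{CLV} P. Constantin, J. La and V. Vicol.
Remarks on a paper by Gavrilov: Grad-Shafranov equations, steady solutions of the three dimensional incompressible Euler equations with compactly supported velocities, and applications.
\emph{Geom. Funct. Anal.} 29 (2019), 1773--1793.

\bibitem{Galdi} G. P. Galdi.
\emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems.}
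Second edition, Springer, 2011.

\bibitem{Gavrilov} A. V. Gavrilov.
A steady Euler flow with compact support.
\emph{Geom. Funct. Anal.} 29 (2019), 190--197. arXiv:1810.08020.

\bibitem{GK} G.-M. Gie and J. P. Kelliher.
Boundary layer analysis of the Navier-Stokes equations with generalized Navier boundary conditions.
\emph{J. Differential Equations} 253 (2012), 1862--1892.

\bibitem{IP} D. Iftimie and G. Planas.
Inviscid limits for the Navier-Stokes equations with Navier friction boundary conditions.
\emph{Nonlinearity} 19 (2006), 899--918.

\bibitem{IS} D. Iftimie and F. Sueur.
Viscous boundary layers for the Navier-Stokes equations with the Navier slip conditions.
\emph{Arch. Ration. Mech. Anal.} 199 (2011), 145--175.

\bibitem{Kato} T. Kato.
Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary.
In \emph{Seminar on Nonlinear Partial Differential Equations}, Math. Sci. Res. Inst. Publ. 2, Springer, 1984, 85--98.

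\bibitem{Masmoudi} N. Masmoudi.
Remarks about the inviscid limit of the Navier-Stokes system.
\emph{Comm. Math. Phys.} 270 (2007), 777--788.

\bibitem{McLean} W. McLean.
\emph{Strongly Elliptic Systems and Boundary Integral Equations.}
Cambridge University Press, 2000.

\bibitem{Paddick} M. Paddick.
Stability and instability of Navier boundary layers.
\emph{Differential Integral Equations} 27 (2014), 893--930. arXiv:1103.5009.

\bibitem{PS} G. Planas and F. Sueur.
On the ``viscous incompressible fluid + rigid body'' system with Navier conditions.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 55--80. arXiv:1206.0029.

\bibitem{Serre} D. Serre.
Chute libre d'un solide dans un fluide visqueux incompressible. Existence.
\emph{Japan J. Appl. Math.} 4 (1987), 99--110.

\bibitem{Sueur} F. Sueur.
A Kato type theorem for the inviscid limit of the Navier-Stokes equations with a moving rigid body.
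\emph{Comm. Math. Phys.} 316 (2012), 783--808. arXiv:1110.6065.

\end{thebibliography}

\end{document}
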